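\documentclass[prd,nofootinbib,preprint,10pt]{revtex4}
\usepackage{amsmath,amssymb,slashed}

\begin{document}

\title{Complementarity of Semileptonic $B$ to $K_J^{*}$ and $K^{*}(892)$ Decays at Next-to-Leading Order in QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The decays $B\to K_J^{*}l^+l^-$ $(l=e,\mu)$, where $K_J^*$ is the $K_2^*(1430)$ or any other kaon resonance of natural parity and spin $J\ge2$, are treated at next-to-leading order in QCD factorization. The result holds at large recoil and leading power for arbitrary complex $C_7,\dots,C_{10}$, and so covers the Standard Model (SM) with three or four generations. Tree-level annihilation is absent, and only Gegenbauer moments with $n\ge J-1$ enter spectator scattering. We obtain all these moments in closed form, with their full dependence on $q^2$ and $m_c$. The phase of the charm-loop spectator term rotates with the spin: near $q^2=4$ GeV$^2$ this term is almost imaginary for the $K^*(892)$ and mostly real for the $K_2^*(1430)$. The large two-loop corrections cancel between the two modes, which turns their qualitative similarity into a quantitative relation. In the SM the zeros of their forward-backward asymmetries differ by $0.04\pm0.10$ GeV$^2$ at leading power. This places the zero for $K_2^{*0}$ at $4.4\pm0.3\pm0.3$ GeV$^2$, about $30\%$ above its lowest-order value. The second error is an allowance for power corrections, which are not calculated.
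\end{abstract}

\maketitle

\section{Introduction}

Flavor changing neutral currents are loop induced in the Standard Model (SM), which makes them sensitive to particles too heavy to be produced directly. The best studied exclusive example of $b\to sl^+l^-$ is $B\to K^*(892)\mu^+\mu^-$. Its measured angular distribution prefers a smaller Wilson coefficient $C_9$ than the SM gives, and it is still debated whether new physics or hadronic effects are responsible \cite{ACS}. A short-distance shift must be the same for every final state, whereas a hadronic one need not be. A comparison with the $K_2^*(1430)$ is therefore valuable, and LHCb has been studying this region of the $K\pi$ spectrum \cite{LHCb}.

Such a comparison requires both modes to be known to the same order. For the $K^*(892)$, Beneke, Feldmann and Seidel \cite{BFS,BFS2} computed the next-to-leading order (NLO) corrections, which move the zero of the forward-backward asymmetry (FBA) by $30\%$. An effective-theory treatment is given in Ref.~\cite{AKZ}. The tensor mode was analyzed in Refs.~\cite{HY,LLW} and higher spins in Ref.~\cite{LW}, with amplitudes expressed through local form factors. Junaid and Aslam \cite{JA} compared the $K_2^*$ and $K^*$ modes in the SM with a fourth generation (SM4). They found the two to be qualitatively alike, and pointed out that a reliable study of the FBA zero needs the NLO calculation for the $K_2^*$. The later large-recoil analysis of Das, Kindra, Kumar and Mahajan \cite{Das} still omits the non-factorizable corrections. Sikandar and Aslam \cite{SA} have treated the radiative decay, $q^2=0$, at NLO. We know of no corresponding result for $q^2\neq0$.

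In this work we supply it, for every spin. We derive the NLO amplitude, Eq.~(\ref{master}), evaluate its spectator terms in closed form, and determine how they depend on the spin, Eq.~(\ref{asym}). These results give an NLO relation between the modes, Eq.~(\ref{diff}), and between their FBA zeros, Eq.~(\ref{zero}). A perturbative chiral fourth generation has been excluded by Higgs data \cite{Eber}. We therefore allow arbitrary complex values of $C_7,\dots,C_{10}$ and keep the SM4 as an example.

The quark-level kernels are those of Ref.~\cite{BFS}, and we compute no new loop diagram. We work to leading power in the heavy quark expansion, for a narrow resonance, massless leptons and $1~{\rm GeV}^2\lesssim q^2<4m_c^2$. Terms in which $\alpha_s$ multiplies a small QCD penguin coefficient are dropped.

Section II introduces the Hamiltonian and the kernels. Section III contains the hadronic matrix elements, the factorization formula and its evaluation. The observables are given in Sec.~IV and the numerical results in Sec.~V. We conclude in Sec.~VI.

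\section{Effective Hamiltonian and Hard Scattering Kernels}

Let $\lambda_f=V_{fb}V_{fs}^*$ and neglect $\lambda_u$. The effective Hamiltonian is
\begin{equation}
H_{eff}=\frac{4G_F}{\sqrt2}\,\lambda_c\sum_{i=1}^{10}C_i(\mu)O_i(\mu).
\end{equation}
We use the conventions of Ref.~\cite{BFS}. Thus $C_7$ and $C_8$ denote the effective dipole coefficients, and $\bar C_1,\dots,\bar C_6$ are the four-quark coefficients defined there. In the SM4, unitarity gives $-\lambda_c=\lambda_t+\lambda_{t'}$, so that
\begin{equation}
C_i=C_i(m_t)+\frac{\lambda_{t'}}{\lambda_t+\lambda_{t'}}\left[C_i(m_{t'})-C_i(m_t)\right],\qquad i=7,\dots,10 .
\label{sm4}
\end{equation}
The chromomagnetic coefficient $C_8$ first matters at NLO.

We write $M$ for the $B$ mass, $\hat s=q^2/M^2$, $\hat m_b$ for the $\overline{\rm MS}$ mass and $e_q$ for the spectator charge. The index $a=\perp,\parallel$ labels the polarization, and
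\begin{equation}
\eta_\perp=\frac{2m_bM}{q^2},\qquad \eta_\parallel=\frac{2m_b}{M}.
\end{equation}
The one-loop four-quark contribution is the function $Y(q^2)$ in Eq.~(10) of Ref.~\cite{BFS}. The non-factorizable vertex corrections, which contain the two-loop functions of Ref.~\cite{AAGW}, are
\begin{equation}
U_\perp=\frac{\alpha_s}{3\pi}\eta_\perp C_\perp^{\rm(nf)},\qquad U_\parallel=-\frac{\alpha_s}{3\pi}\eta_\parallel C_\parallel^{\rm(nf)},
\end{equation}
with $C_a^{\rm(nf)}$ given in Eqs.~(37) and (38) of Ref.~\cite{BFS}. Their explicit form will not be needed.

Let $u$ be the momentum fraction of the strange quark and $x=1-u$. The spectator kernels, Eqs.~(23)--(26) of Ref.~\cite{BFS}, are
\begin{align}
S_\perp(u)&=\frac{4C_8}{3(u+x\hat s)}+\frac{M\bar C_2}{3m_b}\,t_\perp ,\label{Sperp}\\
S_\parallel(u)&=-\frac{2M\bar C_2}{3m_b}\,t_\parallel-e_q\rho_B\left[\frac{8C_8}{x+u\hat s}+\frac{6M\bar C_2}{m_b}\,h\right].\label{Spar}
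\end{align}
The $B$ meson distribution amplitudes enter through
\begin{equation}
\frac1{\lambda_B}=\int\frac{d\omega}{\omega}\Phi_{B,+}(\omega),\qquad
\rho_B=\lambda_B\int d\omega\,\frac{\Phi_{B,-}(\omega)}{\omega-q^2/M-i0}.
\end{equation}
The charm loops $t_a$ and $h$ are simplest in the variables
\begin{equation}
v_0=\frac{q^2}{4m_c^2},\quad v_1=\frac{M^2}{4m_c^2},\quad d=v_1-v_0,\quad v=v_0+xd=\sin^2\theta .
\end{equation}
For $v>1$ we take $\theta=\pi/2+i\,{\rm arccosh}\sqrt v$. The values of $\theta$ at $v_0$ and $v_1$ are $\theta_0$ and $\theta_1$. The functions in Eqs.~(29) and (32) of Ref.~\cite{BFS} become $B_0=-2\theta\cot\theta$ and, by the inversion formula for the dilogarithm, $L_1(x_+)+L_1(x_-)=-2\theta^2$. Hence $t_a=4v_1N_a/(v-v_0)^2$ with
\begin{align}
N_\perp&=v-v_0-(\theta^2-\theta_0^2)-2v_0\,(\theta\cot\theta-\theta_0\cot\theta_0),\notag\\
N_\parallel&=N_\perp-2(v-v_0)(\theta\cot\theta-\theta_0\cot\theta_0),\label{N}\\
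h&=h_0+\frac49\left[\frac{1-\theta\cot\theta}{v}-2\theta\cot\theta\right],\qquad h_0=\frac8{27}-\frac49\ln\frac{m_c^2}{\mu^2}.\notag
\end{align}
Both $N_a$ and $dN_a/dv$ vanish at $v=v_0$. The kernels $S_a(u)$ are therefore bounded on $[0,1]$ for $0<q^2<4m_c^2$.

\section{Matrix Elements and Form Factors}

\subsection{Form factors}

Consider a meson with $J^P=1^-,2^+,3^-,\dots$, mass $m$, momentum $k$ and helicity $\sigma$. Its polarization tensor is the product of $J$ polarization vectors coupled to spin $J$. Any vector $p$ in the plane of $p_B$ and $k$ is orthogonal to $\epsilon(\pm1)$, so
\begin{equation}
\epsilon^{\mu\nu_2\dots\nu_J}(\sigma)\,p_{\nu_2}\cdots p_{\nu_J}=c_\sigma\,[\epsilon(0)\cdot p]^{J-1}\epsilon^\mu(\sigma).
\label{pol}
\end{equation}
The Clebsch--Gordan coefficients are $c_0^2=2^J(J!)^2/(2J)!$ and $c_{\pm1}^2=(J+1)c_0^2/(2J)$, and $c_\sigma=0$ for $|\sigma|\ge2$.

As in Refs.~\cite{JA,LW}, we define $V$, $A_i$ and $T_i$ by replacing the polarization vector in the $B\to K^*$ matrix elements by Eq.~(\ref{pol}) with $p=p_B/M$. Put $\lambda=(M^2+m^2-q^2)^2-4M^2m^2$ and $\chi=(\sqrt\lambda/2Mm)^{J-1}$. We need the combinations
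\begin{align}
\xi_\perp&=\frac{\chi M}{2}\left[\frac{V}{M+m}+\frac{(M+m)A_1}{\sqrt\lambda}\right],&
R_\perp&=\frac1{2M}\left[(M+m)\frac{T_1}{V}+(M-m)\frac{T_2}{A_1}\right],\notag\\
\xi_\parallel&=\frac{\chi X}{2m\sqrt\lambda},&
R_\parallel&=\frac MX\left[(M^2+3m^2-q^2)T_2-\frac{\lambda T_3}{M^2-m^2}\right],
\label{ff}
\end{align}
where $X=(M^2-m^2-q^2)(M+m)A_1-\lambda A_2/(M+m)$. Up to kinematic factors, $c_{-1}\xi_\perp$ and $c_0\xi_\parallel$ are the helicity $-1$ and $0$ matrix elements of the $V-A$ current. For $J=1$ they reduce at large recoil to the quantities called $\xi_\perp$ and $E\xi_\parallel/m$ in Ref.~\cite{BFS}. Both ratios $R_a$ tend to one at leading power and lowest order \cite{Charles}.

\subsection{Distribution amplitudes}

Let $z$ be light-like and point opposite to the meson. The quark-antiquark operators of leading twist are $\bar s\slashed zq$, $\bar s\slashed z\gamma_5q$ and $\bar s\sigma_{\mu\nu}z^\nu q$ with transverse $\mu$. The first two create helicity $0$ and the last creates helicity $\pm1$. A helicity-$0$ state of natural parity is even under reflection in a plane containing its momentum, so the axial operator does not contribute. There remain, with Wilson lines understood,
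\begin{align}
\langle \bar K_J^*(0)|\bar s(z)\slashed z\,q(-z)|0\rangle&=c_0\,m\,\epsilon^*(0)\!\cdot\! z\int_0^1du\,e^{i(2u-1)k\cdot z}\,\Phi_\parallel(u),\notag\\
\langle \bar K_J^*(\pm1)|\bar s(z)\sigma_{\mu\nu}z^\nu q(-z)|0\rangle&=-ic_{\pm1}\,\epsilon^*_\mu(\pm1)\,k\!\cdot\! z\int_0^1du\,e^{i(2u-1)k\cdot z}\,\Phi_\perp(u).
\label{DA}
\end{align}
The decay constants are included in $\Phi_a$. For $J=2$, Eq.~(\ref{pol}) and $\epsilon(0)\cdot z=k\cdot z/m$ show that $\Phi_\parallel=f_T\phi_\parallel$ and $\Phi_\perp=f_T^\perp\phi_\perp$ in the notation of Ref.~\cite{CKY}.

The moment $\int du\,(2u-1)^r\Phi_a$ is the matrix element of a local operator with $r$ derivatives. In the rest frame of the meson, the Dirac structure and each derivative carry spin at most one. The operator thus has spin at most $r+1$, and it cannot create the meson if $r+1<J$. It follows that
\begin{equation}
\Phi_a^J(u)=6u(1-u)\sum_{n\ge J-1}f^J_{a,n}\,C_n^{3/2}(2u-1).
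\label{sel}
\end{equation}
This selection rule is familiar from tensor mesons \cite{BK,CKY} and two-pion distribution amplitudes \cite{Pol}. The expansion written in Eq.~(45) of Ref.~\cite{SA} retains an $n=0$ term, which the rule excludes.

\subsection{Factorization for arbitrary spin}

For $J=1$, Ref.~\cite{BFS} shows that the amplitude for left- or right-handed leptons is proportional to $({\cal C}_a\mp C_{10})\xi_a$. When the factorizable corrections are left inside the QCD form factors, the result reads
\begin{equation}
{\cal C}_a=C_9+Y+U_a+\eta_a\left[\frac{\hat m_b}{m_b}C_7R_a+\frac{\pi\alpha_s}{9}\frac{f_B}{M\lambda_B\xi_a}\int_0^1du\,\Phi_aS_a\right]+\delta_{a\parallel}\,{\cal W},
\label{BFSformula}
\end{equation}
with the tree-level annihilation term
\begin{equation}
{\cal W}=8e_q(\bar C_3+3\bar C_4)\,\rho_B\,\frac{\pi^2f_B}{3M\lambda_B\xi_\parallel}\int_0^1du\,\Phi_\parallel .
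\end{equation}
The kernels in this formula are calculated with on-shell partons. The final meson enters its derivation in three ways.

(i) The operators $O_{7,9,10}$ and the loop $Y$ give matrix elements of local currents. By Eq.~(\ref{pol}) these are $c_\sigma$ times the vector meson expressions, with the form factors of Eq.~(\ref{ff}).

(ii) The vertex corrections are calculated for the free transition $b\to s\gamma^*$. At leading power they match onto currents made of a static $b$ quark and a left-handed collinear $s$ quark. There is one such current for $\sigma=-1$, one for $\sigma=0$ and none for $\sigma=+1$, and they are the currents onto which $O_9$ matches. For any final state, the correction is therefore $U_a$ times the matrix element of $O_9$.

(iii) Spectator scattering and annihilation involve the meson only through the light-ray operators in Eq.~(\ref{DA}). Their matrix elements are again $c_\sigma$ times the vector meson expressions. Since $S_a$ is bounded, the convolutions converge for every $J$.

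The factor $c_\sigma$ is common to all three and cancels in ${\cal C}_a$, so Eq.~(\ref{BFSformula}) holds for every spin. By Eq.~(\ref{sel}), ${\cal W}=0$ for $J\ge2$. Define
\begin{equation}
\langle F\rangle_n=\int_0^1du\,6u(1-u)\,C_n^{3/2}(2u-1)F(u),\qquad
\kappa^J_{a,n}=\frac{\pi\alpha_s}{9}\,\frac{f_B\,f^J_{a,n}}{M\lambda_B\,\xi_a^J}.
\end{equation}
For $J\ge2$ the NLO amplitude is then proportional to $c_\sigma({\cal C}^J_a\mp C_{10})\xi^J_a$, with
\begin{equation}
{\cal C}^J_a=C_9+Y+U_a+\eta_a\Big[\frac{\hat m_b}{m_b}C_7R^J_a+\sum_{n\ge J-1}\kappa^J_{a,n}\langle S_a\rangle_n\Big].
\label{master}
\end{equation}

The same argument applies to the factorizable corrections of Ref.~\cite{BF}, which are Eqs.~(20) and (34) of Ref.~\cite{BFS}. Their spectator kernel is $4/[x(1-\hat s)]$, and $\langle1/x\rangle_n=3$ for every $n$. At leading power, therefore,
\begin{equation}
R_\perp^J=1+\frac{\alpha_s}{3\pi}\left[\ln\frac{m_b^2}{\mu^2}+\frac{m_b^2-q^2}{q^2}\ln\Big(1-\frac{q^2}{m_b^2}\Big)\right]+\frac{12}{1-\hat s}\sum_{n\ge J-1}\kappa^J_{\perp,n}.
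\label{R}
\end{equation}

\subsection{Spectator moments in closed form}

Analytic moments with $n\le2$, as needed for the vector meson, are implemented in the program EOS \cite{EOS}. We derive expressions valid for all $n$.

In terms of Legendre polynomials of argument $2u-1$,
\[
6u(1-u)C_n^{3/2}=\frac{3(n+1)(n+2)}{2(2n+3)}\,(P_n-P_{n+2}).
\]
Neumann's integral for the Legendre functions $Q_n$ then gives the chromomagnetic terms:
\begin{equation}
\Big\langle\frac1{x+u\hat s}\Big\rangle_n=(-1)^n\Big\langle\frac1{u+x\hat s}\Big\rangle_n=\frac{3(n+1)(n+2)}{(2n+3)(1-\hat s)}\left[Q_n(y)-Q_{n+2}(y)\right],\quad y=\frac{1+\hat s}{1-\hat s}.
\label{C8}
\end{equation}

For the charm loops we use the hypergeometric series
\begin{equation}
u\,C_n^{3/2}(2u-1)=\sum_{k=0}^{n+1}p_{nk}x^k,\qquad p_{nk}=\frac{(n+1)(n+2)}2\,\frac{(-1)^k(n+k+1)!}{(n+1-k)!\,k!\,(k+1)!}.
\end{equation}
Inserting Eq.~(\ref{N}), we find
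\begin{equation}
\langle t_a\rangle_n=\frac{24v_1}{d^2}\sum_{k=0}^{n+1}p_{nk}\,\nu_{a,k},\qquad
\nu_{\perp,k}=\frac d{k+1}-\alpha_k-2v_0\beta_k,\qquad \nu_{\parallel,k}=\nu_{\perp,k}-2d\,\beta_{k+1},
\label{tn}
\end{equation}
where
\[
\alpha_k=\int_0^1dx\,x^{k-1}(\theta^2-\theta_0^2),\qquad \beta_k=\int_0^1dx\,x^{k-1}(\theta\cot\theta-\theta_0\cot\theta_0).
\]

For $k\ge1$ these integrals are elementary. Let $w_k=\int_{\theta_0}^{\theta_1}x^k\theta\,d\theta$, so that $w_0=(\theta_1^2-\theta_0^2)/2$. Differentiating $x^k\theta\sin\theta\cos\theta$, with $dx/d\theta=\sin2\theta/d$, and integrating the result gives
\begin{equation}
2(k+1)d\,w_{k+1}=(2k+1)(1-2v_0)w_k+\frac{2kv_0(1-v_0)}d\,w_{k-1}+\frac d{2(k+1)}-\frac12\Big[x^k\theta\sin2\theta\Big]_{\theta_0}^{\theta_1}.
\label{rec}
\end{equation}
Since $\cot\theta\,dv=2(1-v)\,d\theta$, we also have
\[
e_k\equiv\int_0^1dx\,x^k\theta\cot\theta=\frac{2(1-v_0)}d\,w_k-2w_{k+1}.
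\]
Integrating $\alpha_k$ by parts, we obtain
\begin{equation}
\alpha_k=\frac2k(w_0-w_k),\qquad \beta_k=e_{k-1}-\frac{\theta_0\cot\theta_0}k\qquad(k\ge1).
\end{equation}

For $k=0$ put $\phi_\pm=\theta\pm\theta_0$. Then
\[
\frac{dx}x=(\cot\phi_-+\cot\phi_+)\,d\theta,\qquad
\cot\theta\,(\cot\phi_-+\cot\phi_+)=\cot\theta_0\,(\cot\phi_--\cot\phi_+)-2,
\]
and $\theta^2-\theta_0^2=\phi_\mp^2\pm2\theta_0\phi_\mp$. With $I_j(\phi)=\int_0^\phi t^j\cot t\,dt$ these identities give
\begin{align}
\beta_0&={\cal A}\cot\theta_0-2w_0,\qquad {\cal A}=I_1(\theta_1-\theta_0)-I_1(\theta_1+\theta_0)+I_1(2\theta_0),\notag\\
\alpha_0&=I_2(\theta_1-\theta_0)+I_2(\theta_1+\theta_0)-I_2(2\theta_0)+2\theta_0{\cal A}.
\label{masters}
\end{align}
Differentiation confirms that, with $Z=e^{2i\phi}$,
\begin{align}
I_1&=\phi\ln(1-Z)-\tfrac i2\phi^2-\tfrac i2\left[{\rm Li}_2(Z)-\zeta(2)\right],\notag\\
I_2&=\phi^2\ln(1-Z)-\tfrac i3\phi^3-i\phi\,{\rm Li}_2(Z)+\tfrac12\left[{\rm Li}_3(Z)-\zeta(3)\right].
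\end{align}
All arguments have $|Z|\le1$, and principal branches apply. The same two integrals $\alpha_0$ and $\beta_0$ thus serve for every spin.

Finally, let $g_k=\int_0^1dx\,x^k(1-\theta\cot\theta)/v$. Direct integration and $v=v_0+xd$ give
\[
g_0=\frac1d\Big[\theta^2+2\theta\cot\theta\Big]_{\theta_0}^{\theta_1},\qquad v_0g_k+d\,g_{k+1}=\frac1{k+1}-e_k ,
\]
and therefore
\begin{equation}
\langle h\rangle_n=h_0\,\delta_{n0}+\frac83\sum_{k=0}^{n+1}p_{nk}\,(g_{k+1}-2e_{k+1}).
\label{hn}
\end{equation}
This completes the evaluation of the spectator terms in Eq.~(\ref{master}).

\subsection{Dependence on the spin}

Put $2u-1=\cos\psi$. On $0\le u\le1$ the function $t_\perp$ is analytic except at the charm threshold $v=1$. This point lies at $\psi=\vartheta$, where
\begin{equation}
\sin^2\frac\vartheta2=\frac{4m_c^2-q^2}{M^2-q^2}.
\end{equation}
Near it, $\theta=\pi/2-\arcsin\sqrt{1-v}$ and $1-v\simeq\frac d2(\vartheta-\psi)\sin\vartheta$. By Eq.~(\ref{N}), the non-analytic part of $t_\perp$ is
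\[
\frac{4\pi v_1}{1-v_0}\,\sqrt{1-v-i0}\;\left[1+O(1-v)\right].
\]
The Gegenbauer moments of a smooth function fall faster than any power of $n$, so this singularity determines the behavior at large $N=n+3/2$. The measure is $6u(1-u)\,du=\frac34\sin^3\psi\,d\psi$, and
\[
C_n^{3/2}(\cos\psi)\simeq\sqrt{\frac{2N}{\pi\sin^3\psi}}\,\sin\Big(N\psi-\frac\pi4\Big),\qquad
\int d\tau\,e^{-iN\tau}\sqrt{-\tau-i0}=-\frac{\sqrt\pi\,e^{-i\pi/4}}{N^{3/2}},
\]
with $\tau=\psi-\vartheta$. The integral with $e^{+iN\tau}$ vanishes, because the square root is analytic in the upper half plane. Using $\sin^2\vartheta=4(1-v_0)(v_1-1)/d^2$, we obtain
\begin{equation}
\langle t_\perp\rangle_n=-6\pi i\,\frac{v_1(v_1-1)}{d^{3/2}}\;\frac{e^{-iN\vartheta}}{N}\,\left[1+O(1/N)\right].
\label{asym}
\end{equation}

The lowest moment for spin $J$ has $N=J+1/2$. Asymptotically, each unit of spin therefore rotates the charm-loop term by $\vartheta$, while its size falls as $1/J$ relative to the factorizable term in Eq.~(\ref{R}). The chromomagnetic term (\ref{C8}) falls exponentially. Here $m_b\to\infty$ is taken before $J\to\infty$.

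\section{Decay Rate, Forward-Backward Asymmetry and Lepton Polarization for $B\to K_J^{*}l^+l^-$ Decay}

Subtracting Eq.~(\ref{BFSformula}) for the $K^*(892)$ from Eq.~(\ref{master}) gives the relation between the modes:
\begin{equation}
{\cal C}_a^J-{\cal C}_a^1=\eta_aD_a^J-\delta_{a\parallel}{\cal W},\qquad
D_a^J=\frac{\hat m_b}{m_b}C_7\,(R_a^J-R_a^1)+\sum_n(\kappa^J_{a,n}-\kappa^1_{a,n})\langle S_a\rangle_n .
\label{diff}
\end{equation}
The coefficient $C_9$, the loop $Y$ and the vertex corrections $U_a$ have cancelled. At leading power Eq.~(\ref{R}) also removes the form factor ratios from the transverse term:
\begin{equation}
D_\perp^J=\sum_n(\kappa^J_{\perp,n}-\kappa^1_{\perp,n})\left[\frac{12\,C_7}{1-\hat s}+\langle S_\perp\rangle_n\right].
\label{DLP}
\end{equation}
In the SM4 the terms that grow as $m_{t'}^2$ occur only in $C_9$ and $C_{10}$, so they do not affect these differences.

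\subsection{Differential Decay Rate}

The amplitude with $\sigma=+1$ is power suppressed and enters the observables below only quadratically. Summing the remaining squared amplitudes gives
\begin{equation}
\frac{d\Gamma}{dq^2}=\frac{G_F^2\alpha^2|\lambda_c|^2\lambda^{3/2}}{3\cdot2^9\pi^5M^3}\,(\Gamma_\perp+\Gamma_\parallel),\qquad
\Gamma_a=W_a\left(|{\cal C}_a^J|^2+|C_{10}|^2\right),
\end{equation}
where $W_\perp=4\hat s\,c_{-1}^2\xi_\perp^2$ and $W_\parallel=c_0^2\xi_\parallel^2$.

\subsection{Forward-Backward Asymmetry}

With the lepton angle of Ref.~\cite{BFS}, the normalized FBA is
\begin{equation}
A_{FB}=-\frac32\,\frac{W_\perp\,{\rm Re}\,(C_{10}^*{\cal C}^J_\perp)}{\Gamma_\perp+\Gamma_\parallel}.
\end{equation}
Its zero $q_J^2$ solves $G_J(q^2)\equiv{\rm Re}\,(C_{10}^*\,q^2{\cal C}_\perp^J)=0$. By Eq.~(\ref{diff}),
\[
G_J=G_1+2m_bM\,{\rm Re}\,(C_{10}^*D^J_\perp),
\]
and $D_\perp^J$ is of order $\alpha_s$. We expand about the $K^*(892)$ zero $q_1^2$, assumed to be simple. The slope of $G_1$ is needed only at lowest order, and we find
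\begin{equation}
q_J^2-q_1^2=-\left.\frac{2m_bM\,{\rm Re}\,(C_{10}^*D_\perp^J)}{{\rm Re}\,\big[C_{10}^*\big(C_9+d(q^2Y)/dq^2\big)\big]}\right|_{q^2=q_1^2}+O(\alpha_s^2).
\label{zero}
\end{equation}
The large NLO shift of the zero produced by the vertex corrections is thus the same for every spin. At leading power, only spectator scattering separates the zeros.

\subsection{Lepton Polarization and Helicity Fractions}

The longitudinal polarization of the $l^-$ and the helicity fractions of the meson are
\begin{equation}
P_L=\frac{2\sum_aW_a\,{\rm Re}\,(C_{10}^*{\cal C}_a^J)}{\Gamma_\perp+\Gamma_\parallel},\qquad f_L=1-f_T=\frac{\Gamma_\parallel}{\Gamma_\perp+\Gamma_\parallel}.
\end{equation}
The other two lepton polarizations vanish for massless leptons. The weights $W_a$ cancel in
\begin{equation}
\frac{A_{FB}}{f_T}=-\frac32\,\frac{{\rm Re}\,(C_{10}^*{\cal C}^J_\perp)}{|{\cal C}^J_\perp|^2+|C_{10}|^2}.
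\end{equation}
Comparing this ratio between the modes therefore tests Eq.~(\ref{diff}) at each $q^2$.

\section{Numerical Analysis}

All numbers below follow from the closed forms by direct arithmetic. We use $M=5.28$ GeV and the inputs of Ref.~\cite{BFS}: $\mu=m_b=4.6$ GeV, $m_c=1.4$ GeV, $C_7=-0.308$, $C_8=-0.169$, $C_9=4.214$ and
\[
\bar C_{1,\dots,6}=(-0.151,\ 1.059,\ 0.012,\ -0.034,\ 0.010,\ -0.040).
\]
In the differences between the modes we set $\hat m_b=m_b$, which is allowed at this order.

Our reference point is $q^2=2m_c^2=3.92$ GeV$^2$, where $\theta_0=\pi/4$. It lies between the lowest-order and NLO zeros, and evaluating Eq.~(\ref{zero}) there changes the result only at higher order. At this point
\begin{gather*}
\alpha_0=3.1700+4.2813i,\qquad \beta_0=-0.8822-1.7124i,\\
\nu_{\perp,0}=0.7681-2.5689i,\quad \nu_{\perp,1}=0.7673-1.4641i,\quad \nu_{\perp,2}=0.6336-0.9734i,
\end{gather*}
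and ${\rm Re}\,d(q^2Y)/dq^2=0.70$.

\begin{table}[htb]
\caption{The charm-loop moments $\langle t_\perp\rangle_n$ from Eq.~(\ref{tn}). The lowest moment is $n=0$ for the $K^*(892)$, $n=1$ for the $K_2^*(1430)$ and $n=2$ for the $K_3^*(1780)$. The first row refers to the radiative decay.}
\label{tab}
\begin{tabular}{c|ccc}
\hline\hline
$q^2$ (GeV$^2$) & $n=0$ & $n=1$ & $n=2$\\ \hline
$0$ & $\quad-2.73-7.74i\quad$ & $\quad-6.37+1.44i\quad$ & $\quad-0.19+5.39i\quad$\\
$1.96$ & $-1.72-8.94i$ & $-7.24-0.47i$ & $-2.63+5.39i$\\
$3.92$ & $0.01-10.10i$ & $-7.31-3.39i$ & $-5.57+3.63i$\\
$5.88$ & $2.92-10.69i$ & $-5.07-7.12i$ & $-7.06-1.33i$\\
\hline\hline
\end{tabular}
\end{table}

Table~\ref{tab} shows that the rotation found in Eq.~(\ref{asym}) is already present for low spins. At the reference point we also have $\langle t_\perp\rangle_3=-0.2+5.6i$. The phase steps between $n=0,1,2,3$ are $65^\circ$, $58^\circ$ and $55^\circ$, compared with the limit $\vartheta=48^\circ$. Including the chromomagnetic term gives
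\begin{equation}
\langle S_\perp\rangle_{0,1,2,3}=-0.45-4.09i,\quad-2.72-1.37i,\quad-2.38+1.47i,\quad 0.0+2.3i .
\end{equation}
The non-factorizable spectator term mainly generates a strong phase for the $K^*(892)$, whereas for the $K_2^*(1430)$ it mainly moves the FBA zero.

For the hadronic factors we take $f_B=0.19$ GeV, $\lambda_B=0.40$ GeV and $\alpha_s(1.5~{\rm GeV})=0.35$. The moments $f_{a,n}$ are evolved from $1$ GeV, where $\alpha_s=0.47$, to $1.5$ GeV at leading logarithmic order with three flavors.

For the $K_2^*$, Ref.~\cite{CKY} gives $f_{\perp,1}=\frac53(77\pm14)$ MeV at $1$ GeV. The form factors of Ref.~\cite{Yang}, also used in Ref.~\cite{JA}, give $\xi_\perp=0.32$ at the reference point, to which we assign an error of $0.06$. The relative sign of $f_{a,1}$ and $\xi_a$ is physical and is an input. We take it positive, because a light-cone sum rule obtains $\xi_a$ mainly from the region $u\to1$, where $\Phi_a$ is positive.

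For the $K^*$ we use $f_\perp=159\pm6$ MeV, $a_1^\perp=0.04\pm0.03$ and $a_2^\perp=0.10\pm0.08$ at $1$ GeV, and $\xi_\perp=0.40\pm0.05$, based on Ref.~\cite{BSZ}. These inputs give
\begin{equation}
10^3\kappa^{J=2}_{\perp,1}=3.87,\qquad 10^3\kappa^{J=1}_{\perp,n}=4.18,\ 0.15,\ 0.36\quad(n=0,1,2).
\end{equation}
The non-factorizable spectator contribution to ${\cal C}_\perp$ is then $-0.13-0.07i$ for the $K_2^*$ and $-0.04-0.21i$ for the $K^*$. With $\Delta R_a=R_a^{J=2}-R_a^{J=1}$, the SM relations are
\begin{align}
{\cal C}_\perp^{J=2}-{\cal C}_\perp^{J=1}&=-0.09+0.14i-3.8\,\Delta R_\perp,\label{numperp}\\
q_2^2-q_1^2&=(0.07+3.0\,\Delta R_\perp)~{\rm GeV}^2.\label{numzero}
\end{align}

At leading power, Eq.~(\ref{R}) gives $\Delta R_\perp=-0.012$. Spectator scattering then raises the $K_2^*$ zero by $0.27$ GeV$^2$ and the $K^*$ zero by $0.23$ GeV$^2$. We add in quadrature the errors quoted above and variations of the unknown $K_2^*$ moments $f_{\perp,2}$ and $f_{\perp,3}$ by $\pm0.2f_{\perp,1}$. At fixed $m_c$ the result is
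\begin{equation}
q_2^2-q_1^2=0.04\pm0.10~{\rm GeV}^2 .
\label{final}
\end{equation}
The uncertain factor $\alpha_sf_B/\lambda_B$ is common to both modes and only rescales this small difference.

Power corrections are not included in Eq.~(\ref{final}), and they may be larger than its error, since $m^2/M^2=0.07$ for the $K_2^*$. Those in the local form factors enter through $\Delta R_\perp$ in Eq.~(\ref{numzero}). At $q^2=0$ the central values of Refs.~\cite{Yang,BSZ} give $R_\perp=0.92$ for both mesons. We allow $\pm0.3$ GeV$^2$ for power corrections, corresponding to $\Delta R_\perp=\pm0.1$. This allowance is an estimate and not a bound.

The NLO zero for the neutral $K^*$ is $q_1^2=4.36^{+0.33}_{-0.31}$ GeV$^2$ \cite{BFS2}, obtained with slightly different inputs. Combining it with Eq.~(\ref{final}) gives
\begin{equation}
q_0^2\left(B^0\to K_2^{*0}(1430)\,l^+l^-\right)=4.4\pm0.3\pm0.3~{\rm GeV}^2,
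\end{equation}
where the second error is the allowance just described. The lowest-order value, which at leading power is common to all spins, is about $3.4$ GeV$^2$ \cite{BFS}.

In the SM4 the coefficient $C_{10}=-|C_{10}|e^{i\varphi}$ is complex, and the different strong phases of the two modes also separate the zeros. Suppose that the zero remains near the reference point, and keep $C_7$ and $C_8$ at their SM values. Equations (\ref{DLP}) and (\ref{zero}) then give
\begin{equation}
q_2^2-q_1^2\simeq\frac{0.18\cos\varphi-0.56\sin\varphi}{{\rm Re}\,[e^{-i\varphi}(C_9+0.70)]}~{\rm GeV}^2 .
\end{equation}
The term proportional to $\sin\varphi$ changes sign for the CP-conjugate decay. It is absent at lowest order.

For the longitudinal amplitude at the reference point we find
\[
\langle t_\parallel\rangle_{0,1}=7.27+8.57i,\ \ 4.84-2.65i,\qquad \langle h\rangle_{0,1}=0.93+1.09i,\ \ 0.40-0.38i .
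\]
We keep the lowest moment for each meson. The inputs are $f_{\parallel,1}=175$ MeV at $1.5$ GeV and $\xi_\parallel=0.50$ for the $K_2^*$ \cite{CKY,Yang}, and $f_{\parallel,0}=204$ MeV and $\xi_\parallel=0.46$ for the $K^*$ \cite{BSZ}. The exponential model for $\Phi_{B,-}$ gives $\rho_B=-0.69+0.49i$. For the neutral modes, including ${\cal W}$,
\begin{equation}
{\cal C}_\parallel^{J=2}-{\cal C}_\parallel^{J=1}\simeq0.07+0.07i-0.54\,\Delta R_\parallel .
\label{numpar}
\end{equation}
This relation is seven times less sensitive to the form factor ratios than Eq.~(\ref{numperp}).

\section{Conclusion}

We have extended the NLO description of $B\to K^*(892)l^+l^-$ to the $K_2^*(1430)$ and to natural-parity kaons of any spin, for arbitrary complex $C_7,\dots,C_{10}$. The main findings are the following.

\begin{itemize}
\item For $J\ge2$ the amplitude is given by Eq.~(\ref{master}). Tree-level annihilation vanishes but spectator scattering does not, and all its moments are known in closed form from Eqs.~(\ref{C8})--(\ref{hn}).

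\item The charm-loop spectator term rotates in phase and decreases with the spin, Eq.~(\ref{asym}). Near the FBA zero it is almost imaginary for the $K^*(892)$ and mostly real for the $K_2^*(1430)$.

\item The vertex corrections shift the FBA zero equally for all spins. In the SM the $K_2^*$ and $K^*$ zeros differ by $0.04\pm0.10$ GeV$^2$ at leading power, which puts the neutral $K_2^*$ zero near $4.4$ GeV$^2$. This settles, at leading power, the question left open in Ref.~\cite{JA}.

\item A change of $C_9$ or $C_{10}$, as produced by a fourth generation, leaves the difference between the effective coefficients of the two modes unchanged. Near $q^2=4$ GeV$^2$, the calculable non-local part of this difference has a real part of magnitude about $0.1$, see Eqs.~(\ref{numperp}) and (\ref{numpar}).
\end{itemize}

Soft-gluon and other long-distance charm effects are power corrections and have not been calculated here. A measured difference of order one between the modes, especially in the longitudinal amplitude, would point to such effects, or to operators outside the SM basis. It could not be produced by new contributions to $C_9$ or $C_{10}$.

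\end{document}
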